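\documentclass[11pt,a4paper,oneside]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ket}[1]{\vert #1\rangle}

\begin{document}

\title{A quantum walk for high-precision, full-colour parton showers at near-quadratic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We give a quantum walk algorithm that generates unit-weight events of the soft-gluon parton shower with exact SU(3) colour, Coulomb phases, and continuous emission energies and directions. The distribution of complete events is proved to lie within any chosen total variation distance $\epsilon$ of the exact one. For a fixed evolution time, an event with $n$ partons requires $3n+\mathrm{polylog}$ qubits and $n^2\,\mathrm{polylog}$ gates, where the logarithms are those of $1/\epsilon$ and of the collinear cut-off. With $n\,\mathrm{polylog}$ qubits, the circuit depth is linear in $n$ up to the same factors. The existing full-colour quantum shower is first order in its time step, so the dependence on precision improves exponentially. The gate count is also a factor of $n$, up to logarithms, below the bound obtained from query-optimal Lindblad simulation. The saving comes from a proof that the Sudakov operator rapidly removes the colour configurations which are expensive to simulate.}

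\maketitle

\section{Introduction}\label{sec:intro}

Quantum computers are of most interest to high energy physics where a calculation has to carry an exponentially large quantum state. The parton shower, which evolves a collision from the hard scale down to hadronisation, is such a calculation. A soft gluon is radiated coherently by all earlier partons, so its distribution depends on their joint colour state~\cite{NagySoper,AMDFPS}. Standard event generators avoid storing this state by working at or near leading colour. Classical programs that keep it use an expansion in $1/N_c$~\cite{CVolver}, a compressed state~\cite{PSW}, or an exponentially large basis~\cite{Chargeishvili}.

The first quantum showers treated flavour interference~\cite{Bauer} and collinear splittings~\cite{Bepari1}. Bepari, Malik, Spannowsky and Williams~\cite{Bepari2} then recast a collinear shower as a quantum walk on the numbers of gluons and quarks. They reached 31 steps, and left colour, kinematics and the analysis of a speed up for later work. Kinematics were subsequently added at leading colour~\cite{Gustafson} and in a flavour model~\cite{BCY}. Most recently, Araz et al.~\cite{Araz} constructed a full-colour soft shower and ran it on hardware. Their circuit reproduces the evolution to first order in a time step, so its cost grows as $1/\epsilon$ with the required accuracy $\epsilon$.

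Here we simulate the shower of Ref.~\cite{Araz}, with Coulomb phases added, at a cost that is polylogarithmic in $1/\epsilon$ and nearly quadratic in the multiplicity. The bound holds for every initial colour state and controls the error of the whole event. Section~\ref{sec:QW} describes a walk whose coin is an operator. Section~\ref{sec:PS} constructs the shower, proves the result and compares it with earlier algorithms, and Section~\ref{sec:summary} summarises. All results are analytical.

\section{Quantum walks with an operator-valued coin}\label{sec:QW}

In the walk of Ref.~\cite{Bepari2}, a coin qubit is rotated through an angle fixed by the emission probability, and the walker moves if the coin reads 1. Suppose that the walker also carries an internal state $\psi$. The emission amplitude is then an operator $D$, which maps $\psi$ to a state with one more particle. Between emissions the state is multiplied by the Sudakov operator $e^{-tK}$, where
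\begin{equation}\label{eq:K}
K=\tfrac12 D^\dagger D+iH
\end{equation}
and $H$ is Hermitian. A step of duration $h$, which ends early if there is an emission, is the map
\begin{equation}\label{eq:step}
V_h\psi=\ket{0}\,e^{-hK}\psi+\ket{1}\int_0^h du\,\ket{u}\,De^{-uK}\psi .
\end{equation}
The first register is the coin qubit and $\ket{u}$ holds the emission time. Since
\begin{equation}
\frac{d}{du}\Vert e^{-uK}\psi\Vert^2=-\Vert De^{-uK}\psi\Vert^2,
\end{equation}
the Sudakov operator is a contraction and $V_h$ is an isometry. Measuring the coin after each step generates a quantum trajectory~\cite{DCM}, with no error from the size of $h$.

\subsection{Implementation of a single step}\label{sec:step}

We count arbitrary one- and two-qubit gates on a fully connected device. As in Refs.~\cite{Deliyannis,BCY,Araz}, a classical processor chooses later gates from the results of mid-circuit measurements. Its work is counted in arithmetic operations.

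A continuous variable is stored in a binary register, and each basis state is identified with the normalised indicator function of a bin. Measuring the register and adding a uniform offset within the bin is then the same as measuring the continuous variable. Discrete and continuous states can therefore be compared in one Hilbert space.

We say that a circuit \emph{encodes} an operator $A$ with normalisation $\alpha$ if, on input $\psi$, the part of its output in which certain flag qubits are zero is $A\psi/\alpha$. Any other workspace is returned exactly to zero. Encodings can be multiplied and added, whereupon their normalisations multiply and add, and a normalisation can be increased by rotating one more flag~\cite{GSLW}. The following lemma adapts the Taylor-series method of Refs.~\cite{BCCKS,CleveWang} to Equation~\eqref{eq:step}.

\begin{lemma}\label{lem:step}
Let $D$ be encoded with normalisation $\alpha$, let $H$ act on $O(1)$ qubits, and let $h(\alpha^2/2+\Vert H\Vert)\le 1/4$. Then $V_h$ can be applied with norm error $\eta\le1/2$ using $O(\log(1/\eta))$ controlled calls to the encoding and its inverse. The numbers of further gates and qubits are polynomial in $\log(1/\eta)$ and in the number of flag and new-particle qubits of the encoding.
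\end{lemma}

\begin{proof}
Divide $[0,h]$ into $2^M$ bins with centres $u_j$, and let $p_M$ be the Taylor polynomial of degree $M$ of the exponential. The operator
\begin{equation}
A=\ket{0}\,p_M(-hK)+\ket{1}\sqrt{h/2^M}\sum_j\ket{j}\,D\,p_M(-u_jK)
\end{equation}
obeys $\Vert A-V_h\Vert=O(2^{-M})$, because $h\Vert K\Vert\le1/4$ and $h\alpha^2\le1/2$.

Controlled on $u\le h$, we can encode $-uK$ with normalisation $1/4$, and hence $p_M(-uK)$ with normalisation $e^{1/4}$, using $O(M)$ calls. Prepare the coin qubit in a state proportional to $\ket0+\alpha\sqrt h\ket1$. On the second branch, put the time register in a uniform superposition. Applying the appropriate encoding on each branch encodes $A$ with normalisation $e^{1/4}\sqrt{1+h\alpha^2}<2$, which we increase to 2.

Call this circuit $U$. Let $\Pi$ project onto its valid inputs and $\Pi'$ onto vanishing flags, so that $\Pi'U\Pi=A/2$. Expanding the product gives
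\begin{equation}
-\Pi'\,U(2\Pi-1)U^\dagger(2\Pi'-1)U\,\Pi=\tfrac12\big(3A-AA^\dagger A\big)=V_h+O(2^{-M}),
\end{equation}
where we used $V_h^\dagger V_h=1$. By unitarity, the part of the output with a non-zero flag has norm $O(2^{-M/2})$. It suffices to take $M=O(\log(1/\eta))$.
\end{proof}

The number of steps per unit time is thus proportional to $\alpha^2$. The main task is to make $\alpha^2$ much smaller than $\Vert D\Vert^2$, by replacing $D$ with an operator that agrees with it on the states which the shower visits.

\section{Quantum walk as a full-colour parton shower}\label{sec:PS}

Section~\ref{sec:theory} defines the shower. Section~\ref{sec:coin} builds a coin which is accurate whenever the radiated field is below a threshold, and Section~\ref{sec:sudakov} shows that a low threshold is enough. Section~\ref{sec:full} assembles the algorithm. Sections~\ref{sec:speedup} and~\ref{sec:future} discuss the speed up and the remaining limitations.

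\subsection{Theoretical outline of the full-colour shower}\label{sec:theory}

We use the energy-ordered soft evolution of Ref.~\cite{AMDFPS}, in the Lindblad form of Refs.~\cite{Araz,PSW}. The evolution time is $(\alpha_s/\pi)\ln(Q/E)$, where $Q$ is the hard scale and $E$ the gluon energy, and it runs from 0 to $T$. At any stage there are $n\ge2$ massless partons with directions $\hat p_i$, in an overall colour singlet. Each parton's colour is stored in at most three qubits. Its generators $\bT_i^a$, $a=1,\dots,8$, are taken in the Gell-Mann basis, so their eigenvalues lie in $[-1,1]$. They act as zero on unused basis states.

As in Refs.~\cite{Araz,PSW}, real and virtual gluons are restricted to the region
\begin{equation}\label{eq:cut}
\mathcal A=\{\hat k:\ 1-\hat p_i\cdot\hat k\ge\delta\ \text{ for all existing partons } i\},\qquad 0<\delta\le1 .
\end{equation}
The hard partons are assumed to be separated by the same cut. Each parton thus excludes a spherical cap, and the caps of half that angular radius are disjoint. Comparing areas shows that $n\le8/\delta$, and that no direction lies in more than nine excluded caps.

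It is convenient to project the sphere stereographically onto the complex plane~\cite{Hatta}, with parton 1 at infinity. Then
\begin{equation}\label{eq:stereo}
1-\hat p_i\cdot\hat k=\frac{2|z-z_i|^2}{(1+|z|^2)(1+|z_i|^2)},\qquad d\Omega=\frac{4\,d^2z}{(1+|z|^2)^2}.
\end{equation}
Writing $\mu=\sqrt{\delta/2}$, every $z\in\mathcal A$ has $|z|\le1/\mu$ and $|z-z_i|\ge\mu$, and $|z_i|\le1/\mu$ for $i\ge2$. In the light-cone gauge of parton 1, the eikonal currents on $\mathcal A$ are
\begin{equation}
j_1=0,\qquad j_i(z)=\frac{1}{z-z_i}\quad(i\ge2),
\end{equation}
and they vanish outside $\mathcal A$. Their real and imaginary parts, $j_i^\lambda$ with $\lambda=1,2$, correspond to the two linear polarisations. We regard $j_i$ as a real wavefunction of $\xi=(z,\lambda)$, with measure $d\xi=d^2z/\pi$ for each $\lambda$. Integrating over $\mu\le|z-z_i|\le2/\mu$ gives
\begin{equation}\label{eq:G}
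\Vert j_i\Vert^2\le G\equiv2\ln(4/\delta),\qquad G>1 .
\end{equation}
The emission operator is
\begin{equation}\label{eq:D}
D=\sum_{a=1}^8\ket a\otimes D_a,\qquad D_a=\sum_{i=1}^n\ket{j_i}\otimes\bT_i^a ,
\end{equation}
where $\ket a$ is the colour of the new gluon.

To check the normalisation, note that $\sum_i\bT_i^a$ annihilates a singlet. In both real and virtual terms we may therefore replace $\sum_\lambda j_i^\lambda j_k^\lambda$ by $-\frac12|j_i-j_k|^2$. By Equation~\eqref{eq:stereo},
\begin{equation}
-\frac12|j_i-j_k|^2\,\frac{d^2z}{\pi}=-\frac{1-\hat p_i\cdot\hat p_k}{(1-\hat p_i\cdot\hat k)(1-\hat p_k\cdot\hat k)}\,\frac{d\Omega}{4\pi},
\end{equation}
which is the usual antenna function.

Coulomb exchange contributes $\pi\,\bT_i\cdot\bT_k$ to $H$ for every pair of partons that are both incoming or both outgoing~\cite{AMDFPS}. By colour conservation this reduces, up to a multiple of the identity, to
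\begin{equation}
H=2\pi\,\bT_1\cdot\bT_2
\end{equation}
when partons 1 and 2 are incoming~\cite{FKS}, and to $H=0$ when there are fewer than two incoming partons. In either case $\Vert H\Vert\le6\pi$.

Let $\psi_0$ be the colour state of the hard process, which we take as given. An event with $N$ emissions at times $0<t_1<\dots<t_N<T$ has probability
\begin{equation}\label{eq:prob}
dP=\big\Vert e^{-(T-t_N)K}D(\xi_N)\cdots e^{-(t_2-t_1)K}D(\xi_1)\,e^{-t_1K}\psi_0\big\Vert^2\prod_{m=1}^Ndt_m\,d\xi_m .
\end{equation}
Here $D(\xi)=\langle\xi|D$, and each $D$ and $K$ is built from the partons present at that stage. Our aim is to sample Equation~\eqref{eq:prob} with error $0<\epsilon\le1$. We write
\begin{equation}
\ell=\ln\frac{8(1+T)}{\delta\epsilon},
\end{equation}
and $\Ot(\cdot)$ hides a fixed power of $\ell$. Both $\ln n$ and $G$ are $O(\ell)$.

\subsection{Implementation of the coin from Abelian fields}\label{sec:coin}

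The eight components $D_a$ cannot be diagonalised together, but each one alone is simple. Fix $a$ and let $\ket q$ be a product of eigenvectors of the $\bT_i^a$, with eigenvalues $q_i$. Then
\begin{equation}\label{eq:abelian}
D_a\ket q=\ket{E_q}\ket q,\qquad E_q=\sum_iq_i\,j_i .
\end{equation}
The function $E_q$ is the classical field radiated by Abelian charges $q_i$. Define its strength by
\begin{equation}\label{eq:r}
r_a=(D_a^\dagger D_a)^{1/2},\qquad r_a\ket q=\Vert E_q\Vert\,\ket q,\qquad \Vert r_a\Vert\le n\sqrt G .
\end{equation}

We compute $E_q$ by reversible arithmetic, so that cancellations between emitters take place before any amplitude is prepared. The field is evaluated by a version of the fast multipole method~\cite{GR}, which has been used in quantum algorithms for Coulomb energies~\cite{Childs,BerryFMM}. The state is prepared by the bisection method of Ref.~\cite{GroverRudolph}.

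\begin{lemma}\label{lem:coin}
Let $R$ and $1/\eta$ lie between $1$ and $e^{O(\ell)}$. One can encode, with normalisation $\alpha=\sqrt{32}\,R$, an operator $\widetilde D=\sum_a\ket a\otimes\widetilde D_a$ with $\widetilde D_a\ket q=\ket{\widetilde E_q}\ket q$, such that for every $a$ and $q$
\begin{equation}\label{eq:coin}
\text{either}\quad\Vert\widetilde E_q-E_q\Vert\le\eta,\qquad\text{or}\quad\Vert E_q\Vert>R\ \text{ and }\ \widetilde E_q=0 .
\end{equation}
The circuit has one flag and $\Ot(n)$ gates, and uses $\poly(\ell)$ qubits besides the colour register. With $\Ot(n)$ workspace qubits it can instead be given depth $\poly(\ell)$.
\end{lemma}

\begin{proof}
\emph{The tree.} Start from the square of half-side $1/\mu$ centred at the origin. Call a square with centre $c$ and half-side $s$ \emph{close} to parton $i\ge2$ if $|z_i-c|<3s$. Divide a square into four whenever it is close to some parton and $s>\mu/5$. An undivided square which is still close to a parton lies within $(3+\sqrt2)s<\mu$ of it. It is therefore outside $\mathcal A$, and we discard it. The other undivided squares are the \emph{leaves}, and they cover $\mathcal A$.

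There are $O(\ell)$ levels, and at most nine squares on each level are close to a given parton. The tree thus has $O(n\ell)$ squares. \emph{Assign} parton $i$ to each square which is not close to it but whose parent is. There are $O(n\ell)$ assignments. The root is close to every parton $i\geq2$, and a square is close to $i$ whenever one of its children is. Hence each such parton is assigned to exactly one square on the path from the root to any leaf.

On a square to which $i$ is assigned we have $|z-c|/|z_i-c|\le\sqrt2/3<1/2$. The polynomial
\begin{equation}\label{eq:local}
-\sum_{m=0}^{p-1}\frac{(z-c)^m}{(z_i-c)^{m+1}}=\frac{1}{z-z_i}\bigg[1-\Big(\frac{z-c}{z_i-c}\Big)^p\bigg]
\end{equation}
therefore approximates the current there with relative error at most $2^{-p}$. Multiplying by $q_i$ and summing along the path to a leaf $B$ gives a polynomial $P_B$. Let $P$ equal $P_B$ on $B\cap\mathcal A$ and vanish outside $\mathcal A$. Then
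\begin{equation}\label{eq:err1}
\Vert P-E_q\Vert\le2^{-p}\,n\sqrt G .
\end{equation}
Every square has $s>\mu/10$, so $P_B$ and its derivative are bounded on $B$ by $\poly(1/\delta)$. For $p=O(\ell)$, the coefficients of $P_B$ in powers of $z$ are at most $e^{O(\ell^2)}$. Fixed-point words of $\poly(\ell)$ bits thus give $P_B$ to any accuracy $e^{-O(\ell)}$.

\emph{Sums over leaves.} Let $S$ be a quantum register of $O(\ell)$ qubits, and for each leaf let $F_B(P_B,S)$ be a function with a circuit of size $\poly(\ell)$. We claim that $\sum_BF_B$ can be computed reversibly within the resources stated in the lemma.

The tree is known classically, so the circuit can traverse it depth first while holding a single polynomial. On entering a square, add $q_i$ times the polynomial~\eqref{eq:local} for each parton assigned to it. This is the addition of a stored constant, controlled on that parton's qubits. On leaving the square, subtract the same constants. At a leaf the register holds $P_B$, and we compute $F_B$, add it to a total and uncompute it. This takes $\Ot(n)$ gates and $\poly(\ell)$ workspace.

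For low depth, give each square its own register and copy each parton's basis label to the squares to which it is assigned. Add the contributions to each square with a balanced tree of adders, and pass the results down the $O(\ell)$ levels. Then evaluate all $F_B$ at once, add them with another balanced tree, and uncompute the intermediate results.

\emph{Weights.} A \emph{cell} $S$ consists of a polarisation $\lambda$ and a rectangle obtained from the root by alternate horizontal and vertical bisections. Its weight is
\begin{equation}\label{eq:W}
W(S)=\sum_B\int_{S\cap B\cap\mathcal A}\frac{d^2z}{\pi}\,\big(P_B^\lambda\big)^2 .
\end{equation}
Only $O(1)$ excluded caps meet any leaf. Indeed, the cap of a parton $i\ge2$ is a disc or half-plane containing $z_i$, and $z_i$ is further than $s$ from a leaf of half-side $s$. If the cap meets the leaf, it therefore contains a disc of diameter $s$ which also meets the leaf. These discs lie in a square of side $4s$ and overlap at most nine times, which bounds their number.

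Each integration region in Equation~\eqref{eq:W} is thus bounded by $O(1)$ segments and circular arcs. Rounding the equations of the circles to $O(\ell)$ bits changes the region by an area that can be made smaller than any prescribed $e^{-O(\ell)}$. Green's theorem then reduces the integral to integrals of polynomials along segments and of trigonometric polynomials along arcs. These are elementary, and their endpoints solve quadratic equations. Each term can therefore be evaluated by a circuit of size $\poly(\ell)$, and one sum over leaves gives $W(S)$ to any absolute accuracy $\zeta=e^{-O(\ell)}$.

\emph{Preparation.} First compute $\tilde r\approx\Vert P\Vert$ from the weights of the two largest cells. Rotate the flag so that its $\ket0$ amplitude is $\tilde r/(2R)$ if $\tilde r\le2R$, and zero otherwise. Next prepare the $d$ bits of $\xi$ in turn, starting with the polarisation. The bits already prepared specify a region with halves $S_0$ and $S_1$. Compute
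\begin{equation}
x=\big(\sqrt{W(S_0)},\sqrt{W(S_1)}\big),
\end{equation}
rotate the next qubit to $x/|x|$, and uncompute. If $x=0$, do nothing. Finally, multiply by the sign of $P_B^\lambda$ at the centre of the final cell, which is obtained from one more sum over leaves.

Suppose that $\tilde r\le2R$. With exact arithmetic, $2R$ times the amplitude prepared is a function equal, on each final cell, to the root mean square of $P^\lambda$ times that sign. Let the final cells be squares of side $\sigma<\mu/10$. The cells that meet a cap boundary have total area $O(n\sigma/\mu)$. On every other cell, $P$ varies by at most $\sigma\poly(1/\delta)$. The function prepared is thus within $\sqrt\sigma\poly(1/\delta)$ of $P$ in norm.

Rounding changes each $x$ to some $\tilde x$ with $|\tilde x-x|=O(\sqrt\zeta)$. The amplitude on which this rotation acts is $|x|/(2R)$, and
\begin{equation}
\Big|\,|x|\frac{\tilde x}{|\tilde x|}-x\Big|\le2|\tilde x-x| .
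\end{equation}
The same bound holds for any unit vector in place of $\tilde x/|\tilde x|$ when $\tilde x=0$. Summing over cells, the error in $\widetilde E_q$ from this source is $O(2^d\sqrt\zeta)$. A sign can be computed wrongly only where $|P_B^\lambda|$ is below the working precision, which adds an error of the same kind as the variation across a cell.

Choosing $p$, then $d$, then $\ln(1/\zeta)$ and the number of bits in the angles as sufficiently large multiples of $\ell$ makes the total error, and $|\tilde r-\Vert E_q\Vert|$, at most $\eta$. If instead $\tilde r>2R$, then $\widetilde E_q=0$ and $\Vert E_q\Vert>2R-\eta\ge R$. This proves Equation~\eqref{eq:coin}, using $O(\ell)$ sums over leaves.

\emph{Colour.} Put the three colour qubits of the new gluon in a uniform superposition of $a$. Controlled on $a$, rotate each parton to the eigenbasis of $\bT_i^a$, run the circuit above with the corresponding charges, and rotate back. In the low-depth version, $a$ is copied with a tree of \textsc{cnot} gates and the copies are erased afterwards. The normalisation is $\sqrt8\cdot2R$.
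\end{proof}

The classical data can be maintained with $\Ot(n)$ operations per parton added. A new parton creates $O(\ell)$ squares, each of which is tested against $n$ partons and caps, and the new parton and its cap are tested against the $O(n\ell)$ existing squares.

\subsection{Sudakov suppression of strong fields}\label{sec:sudakov}

The choice $R=n\sqrt G$ is always safe, but it requires of order $n^2$ steps per unit time. A strong field radiates quickly, so one expects it to be absent from a state that has gone some time without emitting. This needs proof, since the other seven colour components and the Coulomb term do not commute with $r_a$ and can regenerate the field.

The proof uses an exponential weight, as in Davies' method for heat kernels~\cite{Davies}. Bounds on leakage have been used in a similar spirit to truncate Hamiltonians~\cite{SS,Tong}. What makes the method work here is that a single parton can change $r_a$ only by $2\sqrt G$, however many partons there are.

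\begin{lemma}\label{lem:tail}
Let $0<\tau\le\tau_n\equiv1/(16nG)$. For every colour $a$ and all $t\ge\tau$,
\begin{equation}\label{eq:tail}
\big\Vert e^{\sqrt\tau\,r_a}\,e^{-tK}\big\Vert\le e^3 .
\end{equation}
Consequently, for any unit vector $\psi$, the part of $e^{-tK}\psi$ with $r_a>L/\sqrt\tau$ has norm at most $e^{3-L}$.
\end{lemma}

\begin{proof}
Write $r=r_a$ and let $0\le\kappa\le\sqrt\tau$, so that $\kappa\sqrt G\le1/4$. Let $X$ be an operator acting on $k\le2$ partons. Both $X$ and $r$ are block diagonal in the basis labels of the other partons. By Equations~\eqref{eq:G} and~\eqref{eq:abelian} and the triangle inequality, the eigenvalues of $r$ in one block lie in an interval of length $2k\sqrt G$. Subtracting the midpoint from $r$ does not affect conjugation, and leaves an operator of norm at most $k\sqrt G$. The commutator series then gives
\begin{equation}\label{eq:conj}
\Vert e^{\pm\kappa r}Xe^{\mp\kappa r}-X\Vert\le\big(e^{2k\kappa\sqrt G}-1\big)\Vert X\Vert\le4k\kappa\sqrt G\,\Vert X\Vert .
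\end{equation}

Define $D_\pm=e^{\pm\kappa r}De^{\mp\kappa r}$, where $r$ acts only on the old partons, and $H_+=e^{\kappa r}He^{-\kappa r}$. Apply Equation~\eqref{eq:conj} to each generator in Equation~\eqref{eq:D}. The eight colours add in quadrature and the $n$ partons at worst linearly, so
\begin{equation}\label{eq:beta}
\Vert D_\pm-D\Vert\le\beta\equiv n\sqrt G\cdot\sqrt8\cdot4\sqrt{\tau G},\qquad\beta^2=128\,\tau n^2G^2\le\frac1{2\tau}.
\end{equation}
With $k=2$ and $\tau\le1/32$ we also have
\begin{equation}\label{eq:Hbound}
\Vert H_+-H\Vert\le2\Vert H\Vert\le12\pi\le\frac5{4\tau}.
\end{equation}

Now let the weight grow with time. For $0\le t\le\tau$, set $\kappa=t/\sqrt\tau$ and $w(t)=e^{\kappa r}e^{-tK}\psi$. Since $e^{\kappa r}D^\dagger De^{-\kappa r}=D_-^\dagger D_+$ and $H$ is Hermitian,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\Vert w\Vert^2=\frac2{\sqrt\tau}\langle w,rw\rangle-\operatorname{Re}\langle D_-w,D_+w\rangle+2\operatorname{Im}\langle w,(H_+-H)w\rangle .
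\end{equation}
By Equation~\eqref{eq:beta},
\begin{align}
\operatorname{Re}\langle D_-w,D_+w\rangle&\ge\Vert Dw\Vert^2-2\beta\Vert Dw\Vert\Vert w\Vert-\beta^2\Vert w\Vert^2\nonumber\\
&\ge\tfrac12\Vert Dw\Vert^2-3\beta^2\Vert w\Vert^2\nonumber\\
&\ge\tfrac12\langle w,r^2w\rangle-\frac3{2\tau}\Vert w\Vert^2,
\end{align}
where the last line uses $D^\dagger D=\sum_br_b^2\ge r^2$. Inserting this and Equation~\eqref{eq:Hbound} into Equation~\eqref{eq:energy} gives
\begin{equation}
\frac{d}{dt}\Vert w\Vert^2\le\Big\langle w,\Big(\frac{2r}{\sqrt\tau}-\frac{r^2}2\Big)w\Big\rangle+\frac4\tau\Vert w\Vert^2\le\frac6\tau\Vert w\Vert^2,
\end{equation}
because the quadratic in $r$ has maximum $2/\tau$. Hence $\Vert w(\tau)\Vert\le e^3\Vert\psi\Vert$, which is Equation~\eqref{eq:tail} at $t=\tau$. For later times, write $e^{-tK}=e^{-\tau K}e^{-(t-\tau)K}$ and use that the last factor is a contraction.
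\end{proof}

After a time $\tau_n$ without emission, a threshold $R^2=16L^2nG$ therefore suffices. This is linear in $n$, and it holds whatever the colour state was after the previous emission.

\subsection{Implementation of the full-colour shower}\label{sec:full}

The walk starts with a high threshold after each emission and lowers it as Lemma~\ref{lem:tail} permits. Fix $\eta=e^{-C\ell}$, where $C$ is a sufficiently large constant. At multiplicity $n$, let $L=3+\ln(n\sqrt G/\eta)=O(\ell)$, and let $t$ be the time since the last emission, or since the hard process. The following is repeated until the total time reaches $T$.
\begin{enumerate}
\item Set
\begin{equation}\label{eq:schedule}
\tau=\min\big\{\max(t,\tau_n/n),\,\tau_n\big\},\qquad R=\frac L{\sqrt\tau},\qquad h=\frac1{68R^2},
\end{equation}
and shorten $h$ if the step would pass the end of the shower.
\item Apply the step of Lemma~\ref{lem:step}, using the operator $\widetilde D$ of Lemma~\ref{lem:coin} in place of $D$. Measure the coin qubit and the flags.
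\item If the coin reads 0, advance $t$ by $h$. If it reads 1, measure the emission time and $\xi$ and add them to the event record. Keep the gluon's three colour qubits unmeasured, update the tree, and reset $t$ to zero.
\end{enumerate}
Lemma~\ref{lem:step} applies because $R^2\ge32>\Vert H\Vert$, so that $\alpha^2/2+\Vert H\Vert\le17R^2$. The run stops with a failure if a flag is non-zero or the direction falls outside $\mathcal A$. Failures are included in the error below.

\begin{theorem}
For every hard colour state, the algorithm returns a unit-weight event whose distribution is within total variation distance $\epsilon$ of Equation~\eqref{eq:prob}. The same bound holds in trace distance for the event together with its final colour state. A run that ends with $n$ partons uses
\begin{equation}\label{eq:main}
n_{\mathrm{qubits}}\le3n+\poly(\ell),\qquad n_{\mathrm{gates}}=\Ot\big(n^2(1+T)\big),
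\end{equation}
and $\Ot(n^2(1+T))$ classical operations. With $\Ot(n)$ qubits and the same bound on gates, the circuit depth is $\Ot(n(1+T))$.
\end{theorem}

\begin{proof}
\emph{Resources.} At multiplicity $m$, it takes $O(L^2)$ steps to reach $t=\tau_m/m$. From there until $t=\tau_m$, each step multiplies $t$ by $1+1/(68L^2)$. Afterwards the steps have length $\tau_m/(68L^2)$. A time $s_m$ spent at this multiplicity therefore takes
\begin{equation}\label{eq:count}
O\big(L^2(\ln m+mG\,s_m)\big)
\end{equation}
steps. Since $\sum_ms_m\le T$, the whole run takes $O(n(1+T)\ell^3)$ steps and $O(n(1+T)\ell^4)$ calls to the coin. Lemmas~\ref{lem:step} and~\ref{lem:coin} then give the stated resources, since all registers other than the colour register are reused.

\emph{Error of one step.} Let $n$ now denote the current multiplicity, and let $\psi$ be any unit vector at $t=0$. Consider the step that begins at time $t$, and put $\phi_u=e^{-(t+u)K}\psi$ for $0\le u\le h$. If $t<\tau_n/n$, then $R=4Ln\sqrt G$ exceeds $\Vert r_a\Vert$. Otherwise $\tau\le t$ and Lemma~\ref{lem:tail} applies. In both cases Equation~\eqref{eq:coin} gives
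\begin{equation}\label{eq:Derr}
\Vert(D_a-\widetilde D_a)\phi_u\Vert\le\eta+n\sqrt G\,e^{3-L}=2\eta .
\end{equation}
The operator $D_a^\dagger D_a-\widetilde D_a^\dagger\widetilde D_a$ is diagonal in the basis $\ket q$, with entries bounded by
\begin{equation}
\big|\Vert E_q\Vert^2-\Vert\widetilde E_q\Vert^2\big|\le3n\sqrt G\,\Vert E_q-\widetilde E_q\Vert .
\end{equation}
Let $\widetilde K=\frac12\widetilde D^\dagger\widetilde D+iH$. Summing over the eight colours and using Equation~\eqref{eq:Derr}, we find $\Vert(K-\widetilde K)\phi_u\Vert\le24n\sqrt G\,\eta$. Duhamel's formula reads
\begin{equation}
\phi_u-e^{-u\widetilde K}\phi_0=\int_0^udv\,e^{-(u-v)\widetilde K}(\widetilde K-K)\phi_v ,
\end{equation}
and $e^{-(u-v)\widetilde K}$ is a contraction, so this difference has norm at most $24hn\sqrt G\,\eta$. If $\widetilde V_h$ is the step~\eqref{eq:step} built from $\widetilde D$, it follows that
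\begin{equation}\label{eq:steperr}
\Vert(V_h-\widetilde V_h)\phi_0\Vert\le(1+\alpha\sqrt h)\,24hn\sqrt G\,\eta+2\sqrt{8h}\,\eta=O(n\sqrt G\,\eta).
\end{equation}
The circuit for $\widetilde V_h$ adds an error of at most $\eta$.

\emph{Error of one emission.} Until the next emission the schedule~\eqref{eq:schedule} is deterministic, so the measurements may be deferred. Let $V^{(k)}$ be the exact isometry for step $k$ and $U^{(k)}$ the isometry applied by the circuit. Both act trivially on branches that have already emitted or failed. If $J$ steps are needed to reach the end of the shower, then
\begin{equation}
U^{(J)}\cdots U^{(1)}-V^{(J)}\cdots V^{(1)}=\sum_{k=1}^JU^{(J)}\cdots U^{(k+1)}\big(U^{(k)}-V^{(k)}\big)V^{(k-1)}\cdots V^{(1)} .
\end{equation}
In each term, the difference acts only on the branch with no emission so far, and that branch is exactly $e^{-tK}\psi$. Equation~\eqref{eq:steperr} thus bounds the operator norm of the sum by $O(Jn\sqrt G\,\eta)$. The same measurement is made on the exact and approximate states, so the records and colour states that result differ by at most this amount in trace distance.

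\emph{Error of the event.} This bound is uniform in the colour state and in the earlier record. We may therefore replace the exact emissions by approximate ones, one multiplicity at a time, and add the errors. There are at most $8/\delta$ multiplicities, and $J$ is bounded by Equation~\eqref{eq:count} with $s_m=T$. The total error is
\begin{equation}
O\big(\eta\,L^2G^{3/2}(1+T)\,\delta^{-3}\big)=O\big(C^2\ell^{7/2}e^{(3-C)\ell}\big),
\end{equation}
which is below $e^{-\ell}\le\epsilon$ for a large enough constant $C$. The exact steps generate Equation~\eqref{eq:prob} by construction.
\end{proof}

\subsection{Speed up over earlier quantum algorithms}\label{sec:speedup}

The walk of Ref.~\cite{Bepari2} stores only particle numbers, which is why its register is logarithmic. The register here is linear because it holds the complete colour state. In return the walk generates momenta and all soft colour interference, has no bias of the order of its step size, and can be run with a depth nearly linear in the number of emissions.

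The closest algorithm is that of Araz et al.~\cite{Araz}. For a quark-antiquark pair and $N$ gluons it uses $4N+5$ qubits, and each emission attempt is a sequential sweep of $120N+3$ two-qubit gates. Its gate count is quadratic when the number of attempts per emission is held fixed, but the discretisation error per emission is then fixed as well. For example, for one radiating line with constant weight and emission rate $\gamma$, their Equations~(6) and~(7) give the no-emission probability
\begin{equation}
\big(\cos^2\sqrt{\gamma\Delta t}\,\big)^{T/\Delta t}=\exp\Big[-\gamma T\Big(1+\frac{\gamma\Delta t}6+O(\gamma^2\Delta t^2)\Big)\Big].
\end{equation}
Accuracy $\epsilon$ therefore takes a number of attempts proportional to $1/\epsilon$, even for the first emission. Equation~\eqref{eq:main} attains the quadratic count, up to logarithms, at a guaranteed accuracy for the whole event, and replaces $1/\epsilon$ by a power of $\log(1/\epsilon)$. It also covers the Coulomb phases, which Ref.~\cite{Araz} proposes as a next step.

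High precision could also be sought from general Lindblad algorithms~\cite{CleveWang}. The query-optimal ones~\cite{WangYe,CGWZ} have a query count linear in $\alpha^2T$, where $\alpha\ge\Vert D\Vert$ is the normalisation of the emission operator. This norm can be large even on colour singlets. Take $m$ quarks in one narrow jet and $m$ antiquarks in the opposite one. Let each jet be totally symmetric in colour, and couple the two to a singlet $\psi$. Then $\langle\bT_i\cdot\bT_k\rangle$ equals $4/3$ for $i=k$, $1/3$ for distinct partons in one jet, and $-1/3-1/m$ between the jets. If $J_\pm$ are the sums of the currents in the two jets,
\begin{equation}
\Vert D\psi\Vert^2=\tfrac13\Vert J_+-J_-\Vert^2+\sum_i\Vert j_i\Vert^2-\frac2m\langle J_+,J_-\rangle\ge\tfrac13\Vert J_+-J_-\Vert^2 ,
\end{equation}
by the Cauchy--Schwarz inequality. At wide angles $J_+-J_-$ is a sum of $m$ nearly equal dipole currents, so $\Vert D\Vert^2=\Omega(n^2)$. An encoding of $D$ acts on $\Omega(n)$ qubits, and a direct use of these algorithms therefore gives a worst-case bound of order $n^3T$ gates. Lemmas~\ref{lem:coin} and~\ref{lem:tail} remove one power of $n$. This does not conflict with query optimality, since we use the structure of $D$ and do not treat it as a black box. Commutator bounds for product formulas~\cite{WZWZZL} are another way to exploit such structure.

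We do not prove a separation from classical computation. For observables such as jet vetoes without Coulomb phases, the Langevin method already gives full-colour results classically~\cite{Weigert,HattaUeda}. We know of no polynomial-time classical algorithm that samples the complete events of Equation~\eqref{eq:prob}.

\subsection{Towards a complete event generator}\label{sec:future}

The analysis of one emission allows any colour state, any set of directions that respects the cut, and any stopping time. Recoil can therefore be applied classically between emissions, as noted in Ref.~\cite{Araz}, provided that the partons remain resolved. Hard collinear splittings of the kind used in Ref.~\cite{Bepari2}, including $g\to q\bar q$, have colour-independent rates and act on colour as isometries on a few qubits. Their times can be drawn classically and used as stopping times for the walk. Combining soft and collinear kernels with a controlled logarithmic accuracy is a separate problem, which we do not address.

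The improvement is asymptotic. The coin uses high-precision reversible arithmetic, and we have not optimised the powers of $\ell$ or the constants. The algorithm is intended for error-corrected devices. For a few emissions at modest accuracy, the circuits of Ref.~\cite{Araz} are much smaller. It remains open whether a full-colour event can be generated with substantially fewer than $n^2$ gates.

\section{Summary}\label{sec:summary}

We have extended the quantum walk description of parton showers to soft-gluon evolution with exact colour, Coulomb phases and continuous kinematics. Two facts determine the cost. Each colour component of the emission operator is the field of a set of Abelian charges, and this field can be computed and prepared with nearly linearly many gates. The Sudakov operator then confines the squared strength of every component to $\Ot(n)$ within a time of order $1/(nG)$, for any initial state.

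As a result, an event with $n$ partons is generated within total variation distance $\epsilon$ using $3n+\poly(\ell)$ qubits and $\Ot(n^2(1+T))$ gates, or in depth $\Ot(n(1+T))$ on $\Ot(n)$ qubits. The precision and the collinear cut-off enter these bounds only through their logarithms.

\end{document}
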